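\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheoremstyle{restated}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{restated}
\newtheorem{thmn}{Theorem}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Op}{\mathscr{O}}
\newcommand{\II}{\mathbb{I}}
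\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Sha}{\mathscr{S}\mathrm{ha}}
\newcommand{\PSha}{\mathrm{Pre}\mathscr{S}\mathrm{ha}}
\newcommand{\Tr}{\mathscr{T}\mathrm{r}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\biHH}{\mathrm{biHH}}
\newcommand{\biHC}{\mathrm{biHC}}
\newcommand{\cat}{\mathscr{C}\mathrm{at}}
\newcommand{\Cocpl}{\mathscr{C}\mathrm{ocpl}}
\newcommand{\Mod}{\mathscr{M}\mathrm{od}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{Shadows are Cyclic Traces}
\author{Claude}
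\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponto's shadows axiomatize the cyclic invariance of Hochschild homology. A theorem of Hess and Rasekh states that the shadows on a bicategory are corepresented by its Hochschild homology. We show that this statement needs a correction, namely that the corepresenting object is \emph{cyclic} homology, and we prove the corrected theorem for all $(\infty,2)$-categories. Coherent shadows are built by an explicit obstruction theory, which ends at stage $n+1$ when the target is an $n$-category. This bound is sharp.

We then settle the conjecture of Hess and Rasekh on Hochschild homology of $\V$-enriched bimodules. The predicted lift exists for every presentably symmetric monoidal $\V$, and we classify all colimit-preserving coherent shadows on these bimodules. Over spectra the lift is unique up to equivalence, with no exactness hypothesis. The predicted $\V$-enrichment does not exist for any nonzero additive $\V$, although it does exist after linearization.
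\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From shadows to Hochschild homology}
If $M$ is an $(A,B)$-bimodule and $N$ is a $(B,A)$-bimodule, then the derived tensor products $M\otimes_BN$ and $N\otimes_AM$ have the same Hochschild homology. Ponto turned this property into the definition of a \emph{shadow} on a bicategory $\B$ \cite{Pon,PS}. A shadow assigns to each endomorphism $K$ in $\B$ an object $\sh{K}$ of a category $\D$, and comes with coherent isomorphisms $\theta\colon\sh{FG}\cong\sh{GF}$. Campbell and Ponto showed that topological Hochschild homology ($\THH$) is a shadow with values in the stable homotopy category \cite{CP}.

Hess and Rasekh \cite{HR} attach to $\B$ a category $\biHH(\B)$, its Hochschild homology. Their main theorem \cite[Theorem 3.20]{HR} asserts an equivalence
\[\Fun\big(\biHH(\B),\D\big)\simeq\Sha(\B,\D)\]
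with the category of shadows. For an $(\infty,2)$-category $\B$ they take the left-hand side as a definition, using Berman's Hochschild homology $\biHH_\infty(\B)$ \cite{Ber}. They suggest that an obstruction theory should produce axioms in the next dimension.

\subsection{From Hochschild homology to cyclic homology}
The displayed equivalence does not hold in general. A shadow satisfies $\theta^2=\id$. In $\biHH(\B)$, however, $\theta^2$ is a full rotation of the circle, and this can have infinite order. For $\B=B\bN$ and $\D=B\bZ$ there is exactly one shadow, while there are infinitely many non-isomorphic functors $\biHH(\B)\to\D$ (Example \ref{ex:counter} and Corollary \ref{cor:universal}).

The remedy is to pass to the cyclic homology $\biHC_\infty(\B)=\biHH_\infty(\B)_{hS^1}$, and the resulting theorem holds at every level of coherence. We define a \emph{$k$-shadow} to be a coherently cyclic invariant of strings of at most $k+1$ morphisms (Definition \ref{def:kshadow}), and write $\Sha_k(\B,\D)$ for the $\infty$-category of these.

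\begin{thmn}[\ref{thm:main}]
For every $(\infty,2)$-category $\B$ and $\infty$-category $\D$, there are natural equivalences
\[\Sha_\infty(\B,\D)\simeq\Fun\big(\biHC_\infty(\B),\D\big)\simeq\Fun\big(\biHH_\infty(\B),\D\big)^{hS^1}.\]
Extending a $(k-1)$-shadow to a $k$-shadow amounts to filling one explicit $(k-1)$-sphere, equivariantly for the cyclic group $C_{k+1}$. If $\D$ is an $n$-category, then $\Sha_\infty(\B,\D)\simeq\Sha_{n+1}(\B,\D)$, and the index $n+1$ cannot be lowered in general. If $\D$ is a category, then $\Sha_\infty(\B,\D)$ is the category of Ponto's shadows on the homotopy bicategory of $\B$.
\end{thmn}

The same argument gives a finite list of axioms for shadows on tricategories (Remark \ref{rmk:tricat}).

\subsection{The coherent Hochschild shadow}
Let $\V$ be a presentably symmetric monoidal $\infty$-category, and let $\Mod_\V$ be Haugseng's $(\infty,2)$-category of $\V$-enriched $\infty$-categories and bimodules \cite{Hau}. Hochschild homology with coefficients gives a functor $\widehat{\HH}_\V\colon\biHH_\infty(\Mod_\V)\to\Ho\V$ \cite[Theorem 5.37]{HR}. The conjecture of Hess and Rasekh \cite[Conjecture 5.40]{HR} has two parts:
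\begin{enumerate}
\item[(a)] $\widehat{\HH}_\V$ lifts along $\V\to\Ho\V$;
\item[(b)] if $\V$ is closed, then the lift is a $\V$-enriched functor of $\V$-enriched $\infty$-categories.
\end{enumerate}
Part (a) is true, and the lift can be chosen to be invariant under the circle action.

\begin{thmn}[\ref{thm:lift}]
There is a functor $\HH_\V\colon\biHC_\infty(\Mod_\V)\to\V$ whose restriction to $\biHH_\infty(\Mod_\V)$ lifts $\widehat{\HH}_\V$.
\end{thmn}

In Theorem \ref{thm:classification} we show that the colimit-preserving coherent shadows on $\Mod_\V$ are the $S^1$-invariant colimit-preserving functors out of $\V\otimes_{\V\otimes\V}\V$. A lift as in (a) need not preserve colimits, and for rational chain complexes there are inequivalent lifts (Example \ref{ex:rational}). Over the sphere spectrum, the torsion in the stable stems rules this out.

\begin{thmn}[\ref{thm:rigid}]
Let $T\colon\biHH_\infty(\Mod_\Sp)\to\Sp$ be a functor. Suppose that for each spectral $\infty$-category $\C$, the restriction of $T$ to $\C$-bimodules is isomorphic to $\THH(\C,-)$ on homotopy categories. Then $T$ is equivalent to the lift of Theorem \ref{thm:lift}.
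\end{thmn}

\subsection{The question of enrichment}
Part (b) is false, in particular for spectra.

\begin{thmn}[\ref{thm:noenrich}]
If $\V$ is pointed and nonzero, then $\Ho\,\biHH_\infty(\Mod_\V)$ admits no enrichment in abelian groups. In particular, if $\V$ is additive and nonzero, then $\biHH_\infty(\Mod_\V)$ does not underlie any $\V$-enriched $\infty$-category.
\end{thmn}

Part (b) becomes true for every $\V$ if the Hochschild homology of $\Mod_\V$ is formed among cocomplete $\infty$-categories instead (Corollary \ref{cor:linear}).

\subsection{Related work}
Indexing trace-like invariants by the cyclic category is an idea of Kaledin \cite{Kal1,Kal2}, whose \emph{trace theories} were carried over to $\infty$-categories by Nikolaus \cite{Nik}. That trace theories are functors out of a colimit over $\Lambda^{\op}$ is formal. What Theorem \ref{thm:main} adds is the obstruction theory, its sharp termination, and the exact comparison with Ponto's axioms. Its closest precursors are \cite[Appendix A]{HR}, the coherence theorem of Malkiewich and Ponto \cite{MP}, the cyclohedral traces of Markl and Angeltveit \cite{Mar,Ang}, and the $3$-traces of \cite{FSS}.

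Krause, McCandless and Nikolaus make Hochschild homology of \emph{algebras} into a trace theory \cite[Section 6]{KMN}, and coherent traces of dualizable objects are constructed in \cite{HSS}. Theorem \ref{thm:lift} is a many-object version of the former result, proved in the model in which the conjecture is posed. It rests on the Dennis--Waldhausen--Morita argument \cite[Proposition 6.2]{BM}. For $\V=\Sp$, the classification in Theorem \ref{thm:classification} is, up to the choice of model, due to Ramzi \cite[Chapter 4]{Ram}. The principle of recovering a trace theory from a single object goes back to Kaledin. To our knowledge, the correction to \cite[Theorem 3.20]{HR} and Theorems \ref{thm:rigid} and \ref{thm:noenrich} are new.

\subsection{Notation and background}
We write $1$-morphisms in diagrammatic order, so that $F\colon X\to Y$ and $G\colon Y\to Z$ have composite $FG$. Identity $1$-morphisms are denoted by $U$ or $U_X$. All other composites are written in the usual order. An \emph{$n$-category}, for $n\geq1$, is an $\infty$-category with $(n-1)$-truncated mapping spaces. Spaces are regarded as $\infty$-groupoids. We write $\Ho$ for homotopy categories and $\Ho_2$ for homotopy bicategories. A functor is \emph{coinitial} if restriction along it does not change limits. Since $\Mod_\V$ is large, its Hochschild homology is formed in a larger universe.

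Our references for $\infty$-categories are \cite{HTT,HA}. Statement numbers in \cite{HR} refer to the version of June 2025.

\section{Shadows and preshadows of bicategories}\label{sec:shadows}
We begin by isolating the one axiom of a shadow that Hochschild homology does not impose. Associators and unitors are suppressed throughout. The word ``preshadow'' is borrowed from \cite{BPW}, where it names a closely related notion.

\begin{defn}
Let $\B$ be a bicategory and $\D$ a category. A \emph{preshadow} is a functor $\sh{-}\colon\coprod_X\B(X,X)\to\D$ together with natural isomorphisms $\theta_{F,G}\colon\sh{FG}\to\sh{GF}$ such that
\begin{equation}\label{eq:hexagon}
\theta_{F,GH}=\theta_{HF,G}\circ\theta_{FG,H}
\end{equation}
for all cyclically composable $F,G,H$. It is a \emph{shadow} \cite[Definition 2.3]{HR} if moreover $\theta_{K,U}=\id=\theta_{U,K}$ for every endomorphism $K$. Morphisms are natural transformations commuting with $\theta$. This defines categories $\Sha(\B,\D)\subseteq\PSha(\B,\D)$.
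\end{defn}

That shadows satisfy $\theta^2=\id$ is due to Ponto and Shulman \cite[Proposition 4.3]{PS}. We also need a converse.

\begin{lemma}\label{lemma:axioms}
In any preshadow $\theta_{K,U}=\id$, and the automorphisms $\tau_K=\theta_{U,K}$ satisfy $\tau_{FG}=\theta_{G,F}\circ\theta_{F,G}$. A functor $\sh{-}$ with natural isomorphisms $\theta$ is a shadow if and only if
\begin{equation}\label{eq:symmetric}
\theta_{G,F}\circ\theta_{F,G}=\id\qquad\text{and}\qquad\theta_{H,FG}\circ\theta_{G,HF}\circ\theta_{F,GH}=\id.
\end{equation}
\end{lemma}

\begin{proof}
Taking $G=H=U$ in \eqref{eq:hexagon} shows that the isomorphism $\theta_{F,U}$ is idempotent, hence the identity. Taking $F=U$ gives the formula for $\tau$. So a preshadow is a shadow exactly when the first equation of \eqref{eq:symmetric} holds. Given that equation, \eqref{eq:hexagon} is equivalent to the second.
\end{proof}

The conditions \eqref{eq:symmetric} are invariant under reversing the order of composition, so our convention for that order is immaterial.

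\begin{ex}\label{ex:counter}
Let $\B=B\bN$, with only identity $2$-morphisms, and let $\D=B\bZ$. A preshadow is a family of integers $\theta_{a,b}$, for $a,b\in\bN$, with
\[\theta_{a,b+c}=\theta_{c+a,b}+\theta_{a+b,c}.\]
Since $\bN$ and $\bZ$ are commutative, isomorphic preshadows are equal. Each $\lambda\in\bZ$ gives a preshadow $\theta_{a,b}=\lambda b$, so there are infinitely many isomorphism classes.

In any preshadow, induction on $b$ gives $\theta_{a,b}=b\,\theta_{a+b-1,1}$ for $b\geq1$. In a shadow $0=\theta_{0,m}=m\,\theta_{m-1,1}$ for all $m\geq1$, whence $\theta=0$. Thus there is exactly one shadow.
\end{ex}

\section{Shadows vs.\ cyclic traces}\label{sec:main}
In Subsection \ref{subsec:cyclic} we define cyclic homology of an $(\infty,2)$-category. In Subsection \ref{subsec:equivalence} we introduce higher shadows and state the main theorem.

\subsection{Cyclic homology of \texorpdfstring{$(\infty,2)$}{(oo,2)}-categories}\label{subsec:cyclic}
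Let $\Z_n$ be the free category on the oriented cycle with vertices $0,\dots,n$. The cyclic category $\Lambda$ has objects $\Z_n$, for $n\geq0$. Its morphisms are the functors of degree one, that is, those sending a loop that goes around once to a loop that goes around once.

A morphism $\Z_n\to\Z_0$ marks one edge of $\Z_n$, and deleting this edge orders the vertices linearly. This gives an equivalence $\Lambda_{/\Z_0}\simeq\Delta$, and hence the usual functor $\Delta\to\Lambda$. We write $\Lambda'\subset\Lambda$ and $\Delta'\subset\Delta$ for the subcategories of morphisms that are injective on vertices.

As in \cite{HR}, an $(\infty,2)$-category $\B$ is an $\infty$-category enriched in $\cat_\infty$, with a set of objects. Equivalently, it is a Segal object $\B_\bullet\colon\Delta^{\op}\to\cat_\infty$ such that $\B_0$ is a set \cite{GH}. For a small category $I$ put
\[\B(I)=\lim_{[k]\to I}\B_k.\]
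The \emph{cyclic nerve} of $\B$ is the functor $\Lambda^{\op}\to\cat_\infty$ given by $N_n\B=\B(\Z_n)$; compare \cite{AMR}. The inclusion of a graph into the nerve of its free category is inner anodyne. So the value of $\B$ on a free category is a coproduct, over the labellings of the vertices, of products indexed by the edges. These products form the symmetric monoidal functor on graphs by which Berman encodes $\B$. In particular,
\[N_n\B\simeq\coprod_{X_0,\dots,X_n}\B(X_0,X_1)\times\dots\times\B(X_n,X_0)\]
is the cyclic object of \cite{Ber,HR}.

\begin{defn}
The \emph{Hochschild homology} and \emph{cyclic homology} of $\B$ are the $\infty$-categories
\[\biHH_\infty(\B)=\colim_{\Delta^{\op}}N_\bullet\B,\qquad\biHC_\infty(\B)=\colim_{\Lambda^{\op}}N_\bullet\B.\]
We denote their homotopy categories by $\biHH(\B)$ and $\biHC(\B)$. A \emph{trace} on $\B$ is a functor out of $\biHH_\infty(\B)$, and a \emph{cyclic trace} is a functor out of $\biHC_\infty(\B)$.
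\end{defn}

Both constructions are functorial in $\B$. For a bicategory, $\biHH(\B)$ is the category so denoted in \cite{HR}, because $\Ho$ preserves colimits. Traces are what \cite[Definition 5.26]{HR} calls shadows on an $(\infty,2)$-category.

The classifying space of $\Lambda$ is $BS^1$, and the left Kan extension of a cyclic object along $\Lambda^{\op}\to BS^1$ is its geometric realization, equipped with a circle action \cite[Appendix B]{NS}. Hence
\begin{equation}\label{eq:orbits}
\biHC_\infty(\B)\simeq\biHH_\infty(\B)_{hS^1}.
\end{equation}

\subsection{The equivalence between shadows and cyclic traces}\label{subsec:equivalence}
Let $\Lambda'_{\leq k}$ be the full subcategory of $\Lambda'$ on $\Z_0,\dots,\Z_k$. It is a finite category.

\begin{defn}\label{def:kshadow}
The $\infty$-category of \emph{$k$-shadows} on $\B$ with values in an $\infty$-category $\D$ is
\[\Sha_k(\B,\D)=\lim_{\Z_n\in\Lambda'_{\leq k}}\Fun(N_n\B,\D).\]
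A \emph{coherent shadow} is an object of $\Sha_\infty(\B,\D)=\lim_k\Sha_k(\B,\D)$.
\end{defn}

Thus a $k$-shadow assigns an object of $\D$ to each cyclic string of at most $k+1$ morphisms. It is coherently invariant under rotating the string and under composing neighbours. Nothing is required of identity morphisms.

We model the space $\partial\Delta^k$ by the poset of nonempty proper subsets $A\subset\{0,\dots,k\}$, on which $C_{k+1}$ acts by rotation. A $(k-1)$-shadow $s$ determines a $C_{k+1}$-equivariant \emph{obstruction sphere}
\[\mathrm{ob}(s)\colon\partial\Delta^k\to\Fun(N_k\B,\D).\]
Its value at $A$ composes a string at the vertices outside $A$ and then applies $s$.

\begin{thm}\label{thm:main}
Let $\B$ be an $(\infty,2)$-category and $\D$ an $\infty$-category.
\begin{enumerate}
\item There are equivalences, natural in $\B$ and $\D$,
\[\Sha_\infty(\B,\D)\simeq\Fun\big(\biHC_\infty(\B),\D\big)\simeq\Fun\big(\biHH_\infty(\B),\D\big)^{hS^1}.\]
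\item We have $\Sha_0(\B,\D)=\Fun(\coprod_X\B(X,X),\D)$, and for $k\geq1$ there is a pullback square
\[\begin{tikzcd}
\Sha_k(\B,\D)\arrow[r]\arrow[d]&\Fun(N_k\B,\D)^{hC_{k+1}}\arrow[d,"\mathrm{const}"]\\
\Sha_{k-1}(\B,\D)\arrow[r,"\mathrm{ob}"]&\Fun\big(\partial\Delta^k,\Fun(N_k\B,\D)\big)^{hC_{k+1}}.
\end{tikzcd}\]
\item If $\D$ is an $n$-category, then $\Sha_\infty(\B,\D)\simeq\Sha_{n+1}(\B,\D)$. This is the full subcategory of $\Sha_n(\B,\D)$ on those $s$ for which $\mathrm{ob}(s)$ is non-equivariantly nullhomotopic. For every $n\geq1$ there are examples in which this subcategory is proper.
\item If $\D$ is a category, then there are natural equivalences
\[\Fun\big(\biHC(\B),\D\big)\simeq\Sha(\Ho_2\B,\D),\qquad\Fun\big(\biHH(\B),\D\big)\simeq\PSha(\Ho_2\B,\D).\]
Restriction along $\biHH(\B)\to\biHC(\B)$ corresponds to the inclusion of shadows into preshadows.
\end{enumerate}
\end{thm}

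The proof is given in Appendix \ref{sec:proof}. We record here what the theorem says in low dimensions.

\begin{cor}\label{cor:universal}
The universal shadow on a bicategory $\B$ takes values in $\biHC(\B)$, which is the quotient of $\biHH(\B)$ by the relations $\tau_K=\id$. The categories $\Fun(\biHH(B\bN),B\bZ)$ and $\Sha(B\bN,B\bZ)$ are not equivalent.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(4) and Lemma \ref{lemma:axioms}, both $\biHC(\B)$ and the quotient corepresent shadows. The second claim follows from Theorem \ref{thm:main}(4) and Example \ref{ex:counter}.
\end{proof}

\begin{rmk}
The proof of \cite[Lemma B.1]{HR} checks $\theta_{K,U}=\id$ and appeals to symmetry for $\theta_{U,K}=\id$. The second equation involves the extra degeneracy $K\mapsto(U,K)$, which belongs to $\Lambda$ but not to $\Delta$. By Theorem \ref{thm:main}(4), the statement of \cite[Theorem 3.20]{HR} is correct for preshadows. Since every shadow still defines a functor on $\biHH(\B)$, the proof of Morita invariance in \cite{HR} is unaffected.
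\end{rmk}

\begin{rmk}\label{rmk:tricat}
The equivalences in parts (1)--(3) use only that $Y^n=\Fun(N_n\B,\D)$ is a functor $\Lambda\to\cat_\infty$. They therefore also hold when $\B$ is an $(\infty,3)$-category, $\D$ is an $(\infty,2)$-category, and $\Fun$ denotes the $\infty$-category of functors and natural transformations. If $\D$ is a bicategory, each $Y^n$ has $1$-truncated mapping spaces, so the tower ends at stage $3$. A cyclic trace from a tricategory to a bicategory thus consists of:
\begin{enumerate}
\item[(0)] a pseudofunctor $\sh{-}\colon\coprod_X\B(X,X)\to\D$;
\item[(1)] a pseudonatural equivalence $\theta$ and an invertible modification $\theta^2\cong\id$, such that the two induced modifications $\theta^3\cong\theta$ agree;
\item[(2)] a rotation-invariant invertible modification filling the triangle with sides $\theta_{F,GH}$, $\theta_{G,HF}$ and $\theta_{H,FG}$;
\item[(3)] the condition that the four triangles attached to a cyclic string of length four form a commuting tetrahedron.
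\end{enumerate}
\end{rmk}

\section{The Hochschild shadow of enriched \texorpdfstring{$\infty$}{oo}-categories}\label{sec:lift}
From now on $\V$ is a presentably symmetric monoidal $\infty$-category with unit $\one$. A \emph{$\V$-category} is a $\V$-enriched $\infty$-category with a small set of objects. We recall $\Mod_\V$ in Subsection \ref{subsec:bimodules} and construct the coherent shadow in Subsection \ref{subsec:construction}.

\subsection{Background on bimodules}\label{subsec:bimodules}
For a small category $J$, let $\Delta_J$ be its category of simplices. Let $\Alg(J)$ be the $\infty$-category of $\Delta_J^{\op}$-algebras in $\V$ in the sense of \cite[Section 2]{Hau}. These are the functors over $\Delta^{\op}$, from $\Delta_J^{\op}$ to the monoidal $\infty$-category $\V$, that preserve inert morphisms. Such an algebra $M$ has an object $M(e)\in\V$ for each arrow $e$ of $J$, together with coherent maps $M(e)\otimes M(e')\to M(ee')$ and $\one\to M(\id)$.

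Let $\Op_J$ be the symmetric operad whose colours are the arrows of $J$, and whose operations $(e_1,\dots,e_r)\to e$ are the orderings in which the $e_i$ compose to $e$. For $r=0$ there is one operation if $e$ is an identity, and none otherwise.

\begin{lemma}\label{lemma:algebras}
There is an equivalence $\Alg(J)\simeq\Alg_{\Op_J}(\V)$, natural in $J$. For every functor $J\to I$, restriction gives an equivalence
\[\Alg(J)\simeq\lim_{[k]\to I}\Alg([k]\times_IJ).\]
\end{lemma}

\begin{proof}
Send a path in $J$ to its list of arrows. The resulting functor $\Delta_J^{\op}\to\Op_J^\otimes$ is an isomorphism on the fibres over $\langle1\rangle$. We claim that it is an approximation in the sense of \cite[Definition 2.3.3.6]{HA}. The required inert lifts restrict a path to one of its arrows. An active morphism into the list of arrows of a path factors each of those arrows, and concatenating the factorizations gives a lift. This lift is cartesian, because orderings compose lexicographically: factoring a simplicial operator through the active morphism amounts to cutting each of its blocks of consecutive arrows into consecutive subblocks. The first claim now follows from \cite[Theorem 2.3.3.23]{HA}, by which an approximation that is an equivalence over $\langle1\rangle$ induces an equivalence on algebras.

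Colimits of simplicial spaces are universal, so the nerve of $J$ is the colimit of the nerves of the categories $[k]\times_IJ$. Unstraightening is a weighted colimit \cite{GHN} and so preserves colimits. Hence $\Delta_J^{\op}$ is the colimit over $\Delta^{\op}$ of the categories $\Delta_{[k]\times_IJ}^{\op}$. Every inert morphism comes from one of these, which proves the second claim.
\end{proof}

Let $S=(S_i)$ be a family of sets indexed by the objects of a category $I$. Let $I_S$ be the category whose objects are the pairs $(i,x)$ with $x\in S_i$, and whose morphisms $(i,x)\to(j,y)$ are the morphisms $i\to j$. A $\V$-category with object set $S_0$ is an object of $\Alg([0]_{S_0})$. We write $\Delta_{S_0}$ for the category of simplices of $[0]_{S_0}$. Its objects are the nonempty words in $S_0$.

\begin{defn}
An algebra $M\in\Alg(I_S)$ \emph{satisfies the bar condition} if, after restriction along any functor $[2]\to I$ with vertices $i,j,l$, the map
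\begin{equation}\label{eq:bar}
\colim_{(y_0,\dots,y_r)\in\Delta_{S_j}^{\op}}M(x,y_0)\otimes M(y_0,y_1)\otimes\dots\otimes M(y_r,z)\longrightarrow M(x,z)
\end{equation}
is an equivalence for all $x\in S_i$ and $z\in S_l$.
\end{defn}

The Segal object $\Mod_\V$ is constructed in \cite[Sections 5 and 6]{Hau}. An object of $(\Mod_\V)_k$ consists of $\V$-categories $\C_0,\dots,\C_k$ with object sets $S_0,\dots,S_k$, and an algebra in $\Alg([k]_S)$. This algebra restricts to the $\C_i$ and exhibits each bimodule from $\C_i$ to $\C_j$ as the composite of the intermediate ones. For $k=2$ the last requirement says that \eqref{eq:bar} is an equivalence for $(i,j,l)=(0,1,2)$. The simplicial operators act by restriction. Lemma \ref{lemma:algebras} therefore gives a functor
\begin{equation}\label{eq:collage}
\Mod_\V(I)\longrightarrow\coprod_{(\C_i)_{i\in I}}\Alg(I_S),
\end{equation}
natural in $I$, whose values satisfy the bar condition.

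In Sections \ref{sec:universal} and \ref{sec:enrichment} we also use the following standard facts. They follow from \eqref{eq:bar} and the formula for free algebras; see also \cite{Hin,Hei2}. Let $\II$ be the $\V$-category with one object and endomorphisms $\one$. For an object $x$ of $\C$, put
\[p_x=\C(x,-)\in\Mod_\V(\II,\C),\qquad q_x=\C(-,x)\in\Mod_\V(\C,\II).\]
\begin{enumerate}
\item[(M1)] Each $\Mod_\V(\C,\C')$ is presentable, and its limits, colimits and equivalences are detected pointwise. Composition preserves colimits in each variable. As a monoidal $\infty$-category, $\Mod_\V(\II,\II)$ is $\V$.
\item[(M2)] We have $p_xMq_y\simeq M(x,y)$, and $q_xEp_y$ is the free bimodule on $E\in\V$ placed at $(x,y)$. The free bimodules generate $\Mod_\V(\C,\C')$ under colimits.
\item[(M3)] The identity $\one\to\C(x,x)=p_xq_x$ and the composition $q_xp_x\to U_\C$ are the unit and counit of an adjunction in $\Ho_2\Mod_\V$.
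\end{enumerate}
For (M3), note that $p_x$ and $q_x$ are free. The triangle identities can thus be checked on generators, where they are the unit laws of $\C$.

\subsection{Constructing the coherent shadow}\label{subsec:construction}
We will express the Hochschild homology of a cyclic string of bimodules as a single colimit, which involves no choice of a starting point.

A functor $\Z_r\to J$ determines a list $(e_0,\dots,e_r)$ of colours of $\Op_J$. A morphism $\Z_s\to\Z_r$ in $\Lambda$ partitions the edges of $\Z_r$ into ordered blocks, indexed by the edges of $\Z_s$. It thus determines an active morphism of $\Op_J^\otimes$. By Lemma \ref{lemma:algebras}, each $M\in\Alg(J)$ gives a functor
\[F_M\colon(\Z_r\to J)\longmapsto M(e_0)\otimes\dots\otimes M(e_r),\]
contravariant in $\Z_r$. This construction is functorial in $M$ and natural in $J$.

Take $J=(\Z_n)_S$. Let $L(\Z_n,S)$ be the opposite of the category whose objects are the functors $\Z_r\to(\Z_n)_S$ of degree one over $\Z_n$, and whose morphisms are the morphisms of $\Lambda$ over $(\Z_n)_S$. For a nonempty set $A$ of vertices of $\Z_n$, let $L_A$ be the full subcategory of loops whose vertices map onto $A$. Put
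\[H(M)=\colim_{L(\Z_n,S)}F_M,\qquad H_A(M)=\colim_{L_A}F_M.\]

\begin{lemma}\label{lemma:invariance}
If $M\in\Alg((\Z_n)_S)$ satisfies the bar condition, then every map $H_A(M)\to H(M)$ is an equivalence. Moreover, for each $f\colon\Z_m\to\Z_n$ in $\Lambda$, the functor $L(\Z_m,f^*S)\to L(\Z_n,S)$ induces an equivalence $H(f^*M)\to H(M)$.
\end{lemma}

\begin{proof}
Marking an edge of $\Z_n$ identifies $\Lambda_{/\Z_n}$ with $\Delta_{/[n]}$. So an object of $L(\Z_n,S)$ is a tuple $(w_0,\dots,w_n)$, where $w_i$ is a word in $S_i$ and not all the $w_i$ are empty. In this way $L(\Z_n,S)$ is a full subcategory of $\prod_i(\Delta_{S_i}^{\op})^\rhd$, the cone points being the empty words.

Let $P_n$ be the poset of nonempty subsets of $\{0,\dots,n\}$. Recording which words are nonempty defines a cocartesian fibration $L(\Z_n,S)\to P_n^{\op}$. Its fibres are the categories $L_A=\prod_{i\in A}\Delta_{S_i}^{\op}$, and its transport functors are the projections. Consequently
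\[H(M)\simeq\colim_{A\in P_n^{\op}}H_A(M).\]

Let $A\in P_n$ and $j\notin A$. The map $H_{A\cup\{j\}}(M)\to H_A(M)$ is the colimit, over $w\in L_A$, of the maps
\[\colim_{w_j\in\Delta_{S_j}^{\op}}F_M(w,w_j)\longrightarrow F_M(w).\]
Exactly one edge of the loop $w$ passes over $j$, and factoring its image at $j$ gives a functor $[2]\to\Z_n$. The displayed map is the corresponding map \eqref{eq:bar}, tensored with the values of $M$ on the other edges of $w$. It is therefore an equivalence. Hence $A\mapsto H_A(M)$ inverts all morphisms. As $P_n$ is weakly contractible, the first claim follows.

For the second claim, the functor induced by $f$ identifies $L_{\{0\}}$ with $L_{\{f(0)\}}$. The algebra $f^*M$ also satisfies the bar condition, so we conclude by two-out-of-three.
\end{proof}

\begin{thm}\label{thm:lift}
There is a functor $\HH_\V\colon\biHC_\infty(\Mod_\V)\to\V$ that sends a $(\C,\C)$-bimodule $M$ to $\HH_\V(\C,M)$, and whose restriction to $\biHH_\infty(\Mod_\V)$ lifts the functor $\widehat{\HH}_\V$ of \cite[Theorem 5.37]{HR}.
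\end{thm}

\begin{proof}
By \eqref{eq:collage} and the naturality of $F_M$, we have maps of cyclic objects
\[N_n\Mod_\V\longrightarrow\coprod_{\C_0,\dots,\C_n}\Fun\big(L(\Z_n,S),\V\big)\longleftarrow\coprod_{\C_0,\dots,\C_n}\Fun\big(L(\Z_n,S)^\rhd,\V\big).\]
An object of the pullback is a string $M$ together with a cocone on $F_M$. Let $\widetilde N_n$ be the full subcategory on which this cocone is a colimit. By Lemma \ref{lemma:invariance}, these subcategories form a cyclic object. The projection $\widetilde N_\bullet\to N_\bullet\Mod_\V$ is a levelwise equivalence, by existence and uniqueness of colimits. Evaluation at the cone point is a map from $\widetilde N_\bullet$ to the constant cyclic object $\V$. We obtain
\[\HH_\V\colon\biHC_\infty(\Mod_\V)\simeq\colim_{\Lambda^{\op}}\widetilde N_\bullet\longrightarrow\V.\]

By Theorem \ref{thm:main}(4), the induced functor from $\biHH_\infty(\Mod_\V)$ to $\Ho\V$ is determined by its preshadow, which we now identify. For $n=0$ we have $L(\Z_0,S)=\Delta_{S_0}^{\op}$. So $H(M)$ is the realization of
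\[[r]\longmapsto\coprod_{x_0,\dots,x_r}\C(x_0,x_1)\otimes\dots\otimes\C(x_{r-1},x_r)\otimes M(x_r,x_0),\]
which is $\HH_\V(\C,M)$ as in \cite[Definition 5.36]{HR}. For a string $(M,M')$ of length two, $\theta$ is the zigzag $H_{\{0\}}\to H\leftarrow H_{\{1\}}$. Since $H=\colim_AH_A$, this agrees with the zigzag
\[\HH_\V(\C_0,MM')=H_{\{0\}}\xleftarrow{\ \simeq\ }H_{\{0,1\}}\xrightarrow{\ \simeq\ }H_{\{1\}}=\HH_\V(\C_1,M'M).\]
The middle term is the realization of the bisimplicial object with terms
\[\coprod\C_0(x_0,x_1)\otimes\dots\otimes M(x_r,y_0)\otimes\C_1(y_0,y_1)\otimes\dots\otimes M'(y_s,x_0),\]
and each arrow realizes one of the two simplicial directions first. This is the isomorphism used to define $\widehat{\HH}_\V$.
\end{proof}

\section{Universality and uniqueness of the Hochschild shadow}\label{sec:universal}
In Subsection \ref{subsec:cocontinuous} we classify the traces and coherent shadows on $\Mod_\V$ that preserve colimits. In Subsection \ref{subsec:rigid} we show that over spectra every lift of $\THH$ is among them. For a trace $T$, we write $T_\C$ for its restriction to $\Mod_\V(\C,\C)$.

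\subsection{Cocontinuous shadows}\label{subsec:cocontinuous}
Let $\Cocpl$ be the $\infty$-category of large $\infty$-categories with small colimits, and functors preserving these. We write $\Fun^L$ for $\infty$-categories of such functors. With Lurie's tensor product, $\Cocpl$ is presentably symmetric monoidal in the next universe \cite[Corollary 4.8.1.4 and Lemma 4.8.4.2]{HA}.

\begin{defn}
Let $\D\in\Cocpl$. A trace or coherent shadow $T$ on $\Mod_\V$ with values in $\D$ is \emph{cocontinuous} if each $T_\C$ preserves small colimits. We write $\Tr^L(\Mod_\V,\D)$ and $\Sha^L_\infty(\Mod_\V,\D)$ for the resulting full subcategories.
\end{defn}

\begin{thm}\label{thm:classification}
Restriction to the object $\II$ induces equivalences
\[\Tr^L(\Mod_\V,\D)\simeq\Fun^L(\V\otimes_{\V\otimes\V}\V,\D),\qquad\Sha^L_\infty(\Mod_\V,\D)\simeq\Fun^L(\V\otimes_{\V\otimes\V}\V,\D)^{hS^1}.\]
Suppose that the multiplication $\V\otimes\V\to\V$ is an equivalence, as it is for spaces and for spectra. Then $T\mapsto T_\II$ gives equivalences
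\[\Tr^L(\Mod_\V,\D)\simeq\Fun^L(\V,\D),\qquad\Sha^L_\infty(\Mod_\V,\D)\simeq\Fun\big(BS^1,\Fun^L(\V,\D)\big).\]
In this case $\HH_\V$ is the universal cocontinuous trace.
\end{thm}

By (M1), $\Mod_\V$ is enriched in $\Cocpl$. The theorem rests on the following lemma.

\begin{lemma}\label{lemma:generation}
For all $\V$-categories $\C$ and $\C'$, composition induces an equivalence
\[\mu_\C\colon\Mod_\V(\C,\II)\otimes_\V\Mod_\V(\II,\C')\longrightarrow\Mod_\V(\C,\C').\]
\end{lemma}

\begin{proof}
Fix $\C'$, and denote the source and target by $\Phi(\C)$ and $\Psi(\C)$. Both are left modules over the $\Cocpl$-enriched category $\Mod_\V$, and $\mu$ is a map of modules. The functor $\mu_\II$ is an equivalence. By (M3), acting by $q_x$ is left adjoint to acting by $p_x$, on both $\Phi$ and $\Psi$, and $\mu$ respects these adjunctions. Hence, for $a\in\Phi(\II)$ and $z\in\Phi(\C)$, the functor $\mu_\C$ induces an equivalence
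\[\Map(q_xa,z)\simeq\Map(a,p_xz)\simeq\Map(\mu a,p_x\mu z)\simeq\Map(\mu(q_xa),\mu z).\]
The $\infty$-category $\Phi(\C)$ is generated under colimits by pure tensors. By (M2) it is therefore generated by the objects $q_xa$. Since $\mu_\C$ preserves colimits, it is fully faithful. Its essential image is then closed under colimits and contains the free bimodules, so it is all of $\Psi(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
For a $\Cocpl$-enriched category $\B$, let $N^L_\bullet\B$ be its cyclic bar construction in $\Cocpl$, and let $\biHH^L(\B)$ be the realization. Then $\Fun^L(N_n^L\B,\D)$ is the full subcategory of $\Fun(N_n\B,\D)$ on the functors that preserve colimits in each variable. The component of a trace in degree $n$ is its component in degree $0$, precomposed with a composition functor. It follows that
\[\Tr^L(\Mod_\V,\D)\simeq\Fun^L\big(\biHH^L(\Mod_\V),\D\big).\]
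By Theorem \ref{thm:main}(1), the homotopy fixed points of $S^1$ on this $\infty$-category form $\Sha_\infty^L(\Mod_\V,\D)$.

Let $B\V\subset\Mod_\V$ be the full subcategory on $\II$, so that $\biHH^L(B\V)\simeq\V\otimes_{\V\otimes\V}\V$. We show that the $S^1$-equivariant functor
\begin{equation}\label{eq:morita}
\biHH^L(B\V)\longrightarrow\biHH^L(\Mod_\V)
\end{equation}
is an equivalence, by applying Lemma \ref{lemma:invariance} with $\Cocpl$ in place of $\V$.

Let $O$ be the set of objects of $\Mod_\V$, and put $S_0=\{\II\}$ and $S_1=O$. Pull the $\Cocpl$-enriched category $\Mod_\V$ back along the functor $(\Z_1)_S\to[0]_O$, and call the resulting algebra $M$. It satisfies the bar condition. Indeed, with middle vertex $0$ this is Lemma \ref{lemma:generation}, and with middle vertex $1$ it is the unit law for composition of bimodules. So both maps in
\[\biHH^L(B\V)=H_{\{0\}}(M)\longrightarrow H(M)\longleftarrow H_{\{1\}}(M)=\biHH^L(\Mod_\V)\]
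are equivalences. A morphism $\Z_1\to\Z_0$ induces a functor $L(\Z_1,S)\to L(\Z_0,O)$, which concatenates the two words. This gives a map $H(M)\to\biHH^L(\Mod_\V)$. Its restriction to $H_{\{1\}}(M)$ is the identity, and its restriction to $H_{\{0\}}(M)$ is \eqref{eq:morita}. Hence \eqref{eq:morita} is an equivalence.

If $\V\otimes\V\simeq\V$, then multiplication identifies $N^L_\bullet B\V$ with the constant cyclic object $\V$. The remaining equivalences follow, since $\Delta$ is weakly contractible and $\Lambda$ has classifying space $BS^1$. Finally, $(\HH_\V)_\II$ is the identity of $\V$.
\end{proof}

\begin{cor}\label{cor:linear}
The trace $\HH_\V$ factors as $\biHH_\infty(\Mod_\V)\to\biHH^L(\Mod_\V)\to\V$, where the second arrow is a $\V$-enriched functor of $\V$-enriched $\infty$-categories.
\end{cor}

\begin{proof}
The factorization exists because $\HH_\V(\C,-)$ preserves colimits. By \eqref{eq:morita}, we may study the second arrow on $B\V$.

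If all the $\C_i$ equal $\II$, then $L(\Z_n,S)$ has an initial object and $F_M$ inverts all morphisms. A colimit cocone on $F_M$ is then just a cocone consisting of equivalences. So the cocone $N_\bullet B\V\to\V$ of Theorem \ref{thm:lift} is defined for every symmetric monoidal $\infty$-category $\V$, naturally in all symmetric monoidal functors. Its terms preserve finite products in $\V$, and $\V$ is canonically a commutative monoid among symmetric monoidal $\infty$-categories. Hence it is a cocone of symmetric monoidal functors.

The induced functor $\biHH^L(B\V)\to\V$ is therefore a map of commutative algebras in $\Cocpl$. It is a retraction of the algebra map $\V=N_0^LB\V\to\biHH^L(B\V)$, and so it is $\V$-linear. Its source is presentable, since presentable $\infty$-categories are closed in $\Cocpl$ under tensor products and small colimits \cite[Section 5.1]{Ste}. Presentable $\V$-modules are $\V$-enriched, and $\V$-linear functors between them are $\V$-enriched functors \cite{GH,Hei1}.
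\end{proof}

\subsection{Rigidity over the sphere}\label{subsec:rigid}
The next theorem makes no assumption on $\theta$, nor on the behaviour of $T$ on higher morphisms.

\begin{thm}\label{thm:rigid}
Let $T\colon\biHH_\infty(\Mod_\Sp)\to\Sp$ be a functor such that $\Ho(T_\C)\cong\Ho(\THH(\C,-))$ for every $\C$. Then $T$ is cocontinuous and equivalent to $\HH_\Sp$. In particular, any two lifts of $\widehat{\HH}_\Sp$ are equivalent as functors.

The space of all such $T$ is $B\mathrm{GL}_1(\bS)$. The space of coherent shadows whose underlying trace has this property is $\Map(BS^1,B\mathrm{GL}_1(\bS))$.
\end{thm}

\begin{proof}
Each $T_\C$ preserves zero objects and coproducts, since this can be checked in homotopy categories. There is thus a natural assembly map
\[\sigma_M\colon\Sigma T_\C(M)\to T_\C(\Sigma M).\]
If $\sigma$ is an equivalence, then $T_\C$ is exact \cite[Corollary 1.4.2.14]{HA}, and hence preserves all colimits. Let $\mathcal K_\C$ be the class of bimodules $M$ such that $\sigma_{\Sigma^kM}$ is an equivalence for all $k\in\bZ$. We show in three steps that it contains every bimodule.

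\emph{Step 1: $\mathcal K_\C$ is closed under shifts, coproducts and cofibres.} As functors on the homotopy category, $\pi_*\Sigma T_\C(-)$ and $\pi_*T_\C(\Sigma-)$ are both isomorphic to $\pi_{*-1}\THH(\C,-)$. They therefore send coproducts to sums and cofibre sequences to exact sequences. Since $\sigma$ is natural, closure under coproducts follows. Closure under cofibres follows from the five lemma, applied to $M\to M'\to M''\to\Sigma M\to\Sigma M'$. Closure under shifts holds by definition.

\emph{Step 2: $\bS\in\mathcal K_\II$.} Write $F=T_\II\colon\Sp\to\Sp$, and fix an isomorphism $\Ho(F)\cong\id$. It identifies $\sigma_{\bS^m}$ with a self-map of $\bS^{m+1}$, of some degree $d_m$. Since $F$ preserves finite products, the map
\begin{equation}\label{eq:end}
\Map(\bS^m,\bS^m)\longrightarrow\Map(F\bS^m,F\bS^m)
\end{equation}
is a map of grouplike $E_\infty$-spaces, that is, of connective spectra. Both spectra are free of rank one on the identity morphism, which $F$ preserves. So \eqref{eq:end} is an equivalence.

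On $\pi_k$, based at the zero map, \eqref{eq:end} sends $g\colon\Sigma^k\bS^m\to\bS^m$ to the composite
\[\Sigma^kF\bS^m\longrightarrow F\Sigma^k\bS^m\xrightarrow{\ Fg\ }F\bS^m,\]
whose first arrow is the iterated assembly map. Under the fixed isomorphism, this is multiplication by $\pm d_md_{m+1}\cdots d_{m+k-1}$ on $\pi_k\bS$, which must therefore be bijective. For every prime $p$, the group $\pi_{2p-3}\bS$ contains an element of order $p$, and $2p-3\geq1$. Hence no prime divides $d_m$, and $d_m=\pm1$ for every $m$.

By Step 1, $\mathcal K_\II$ contains all spectra. Thus $T_\II$ is exact.

\emph{Step 3: the general case.} For objects $x,y$ of $\C$, the component of $T$ in degree one gives an equivalence
\[T_\C(q_xEp_y)\simeq T_\II(Ep_yq_x)=T_\II\big(E\otimes\C(y,x)\big)\]
of functors of $E\in\Sp$. The right-hand side is exact in $E$, and so is $E\mapsto q_xEp_y$. Hence $\mathcal K_\C$ contains the free bimodules. By (M2) and Step 1, it contains all bimodules.

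So $T$ is cocontinuous. By Theorem \ref{thm:classification}, the functor $T\mapsto T_\II(\bS)$ gives equivalences
\[\Tr^L(\Mod_\Sp,\Sp)\simeq\Sp,\qquad\Sha_\infty^L(\Mod_\Sp,\Sp)\simeq\Fun(BS^1,\Sp).\]
Both $T$ and $\HH_\Sp$ go to the sphere spectrum, whose space of automorphisms is $\mathrm{GL}_1(\bS)$. All the claims follow.
\end{proof}

\begin{ex}\label{ex:rational}
Uniqueness does not hold for every $\V$. Let $\V$ be the derived $\infty$-category of $\mathbb Q$. Giving a graded vector space the zero differential defines a section $s$ of $\V\to\Ho\V$. Then $s\circ\widehat{\HH}_\V$ is a lift of $\widehat{\HH}_\V$ that kills the higher homotopy groups of all mapping spaces. It is not equivalent to $\HH_\V$, which restricts to the identity of $\V$.
\end{ex}

\section{The obstruction to enrichment}\label{sec:enrichment}
It remains to treat part (b) of the conjecture. The obstruction is a set-valued shadow that is far from cocontinuous. It is a variant of unstable Hochschild homology \cite{Nik}.

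For a $(\C,\C)$-bimodule $K$, consider the pairs $(P,\varphi)$, where $\varphi\colon P\to PK$ is a morphism in $\Ho\,\Mod_\V(\II,\C)$. Let $R(K)$ be the large set of such pairs, modulo the equivalence relation generated by
\begin{equation}\label{eq:relation}
(P,v\circ u)\sim(Q,uK\circ v)\qquad\text{for }u\colon P\to Q,\ v\colon Q\to PK.
\end{equation}
This is a functor of $K$.

\begin{lemma}\label{lemma:R}
The maps $\theta_{F,G}\colon R(FG)\to R(GF)$ given by $[P,\varphi]\mapsto[PF,\varphi F]$ make $R$ a shadow on $\Ho_2\Mod_\V$.
\end{lemma}

\begin{proof}
These maps respect \eqref{eq:relation} and are clearly natural in $G$. Naturality for $\alpha\colon F\to F'$ follows from \eqref{eq:relation} with $u=P\alpha$ and $v=\varphi F'$. Taking $u=\varphi$ and $v=\id$ in \eqref{eq:relation} gives $[P,\varphi]=[PK,\varphi K]$ in $R(K)$. For $K=FG$ and $K=FGH$, these are the two equations \eqref{eq:symmetric}.
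\end{proof}

The set $R(U_\II)$ consists of the endomorphisms in $\Ho\V$, modulo $v\circ u\sim u\circ v$. If $\V$ is pointed, then nilpotence of an endomorphism depends only on its class, because $(u\circ v)^{m+1}=u\circ(v\circ u)^m\circ v$.

\begin{thm}\label{thm:noenrich}
If $\V$ is pointed and nonzero, then the category $\biHH(\Mod_\V)$ admits no enrichment in abelian groups. In particular, if $\V$ is additive and nonzero, then $\biHH_\infty(\Mod_\V)$ is not the underlying $\infty$-category of any $\V$-enriched $\infty$-category.
\end{thm}

\begin{proof}
Write $\sh{-}$ for the universal preshadow, which takes values in $\biHH(\Mod_\V)$.

\emph{Step 1: the image of every zero bimodule is an initial object.} Let $N^0_n\subset N_n\Mod_\V$ be the full subcategory of strings of zero bimodules. It is equivalent to the set $O^{n+1}$, where $O$ is the set of objects of $\Mod_\V$. These subcategories are preserved by the face maps, and their colimit over $(\Delta')^{\op}$ is contractible. Each inclusion is a left adjoint, hence coinitial. Coinitial functors are closed under colimits, being the functors left orthogonal to left fibrations. By Lemma \ref{lemma:coinitial}, we obtain a coinitial functor from a point to $\biHH_\infty(\Mod_\V)$. This proves the claim.

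\emph{Step 2: four morphisms.} Let $\C$ be the $\V$-category with objects $1,2$, where $\C(i,i)=\one$ and $\C(i,j)=0$ for $i\neq j$. Put $p=p_1\sqcup p_2$ and $q=q_1\sqcup q_2$. Then
\[p_jq_j\simeq\one,\qquad U_\C\simeq q_1p_1\sqcup q_2p_2,\qquad qp\simeq\coprod_{i,j}q_ip_j,\qquad pq\simeq\one\sqcup\one.\]
The inclusions of summands, the projection onto $q_1p_1$, and the fold map define morphisms
\begin{align*}
\iota_j&\colon\sh{U_\II}=\sh{p_jq_j}\xrightarrow{\theta^{-1}}\sh{q_jp_j}\longrightarrow\sh{U_\C}\qquad(j=1,2),\\
\pi&\colon\sh{U_\C}\longrightarrow\sh{q_1p_1}\xrightarrow{\ \theta\ }\sh{p_1q_1}=\sh{U_\II},\\
\nabla&\colon\sh{U_\C}\longrightarrow\sh{qp}\xrightarrow{\ \theta\ }\sh{pq}\longrightarrow\sh{U_\II}.
\end{align*}
We have $\pi\iota_1=\id$, while $\pi\iota_2$ factors through the image of a zero bimodule. Naturality of $\theta$ for the inclusions $q_j\to q$ and $p_j\to p$ gives $\nabla\iota_1=\nabla\iota_2=\id$.

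By Lemma \ref{lemma:R} and Theorem \ref{thm:main}(4), we may regard $R$ as a functor on $\biHH(\Mod_\V)$. The $2$-morphisms used to define $\pi$ and $\nabla$ give composites $q_1\to q_1p_1q_1\to q_1$ and $q\to qpq\to q$, and both are identities. It follows that
\begin{equation}\label{eq:values}
R(\pi)[P,\varphi]=[Pq_1,\varphi q_1],\qquad R(\nabla)[P,\varphi]=[Pq_1\sqcup Pq_2,\ \varphi q_1\sqcup\varphi q_2].
\end{equation}

\emph{Step 3: the contradiction.} Suppose that $\biHH(\Mod_\V)$ is enriched in abelian groups. Its initial object is then a zero object, and a morphism is zero exactly when it factors through that object. So $h=\iota_1-\iota_2$ satisfies
\[\pi h=\id,\qquad\nabla h=0.\]
Write $R(h)[\one,\id]=[P,\varphi]$. By Step 1, $\nabla h$ factors through the morphism $\sh{0}\to\sh{U_\II}$ induced by $0\to\one$. Thus $R(\nabla)[P,\varphi]$ is the class of a zero endomorphism. By \eqref{eq:values}, $\varphi q_1\sqcup\varphi q_2$ is nilpotent, and hence so is its retract $\varphi q_1$. On the other hand, $\pi h=\id$ gives $[Pq_1,\varphi q_1]=[\one,\id]$. So the identity of $\one$ is nilpotent. This forces $\one\simeq0$, and hence $\V\simeq0$, contrary to our assumption.

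Finally, if $\V$ is additive, then $\pi_0\Map(\one,-)$ is a lax monoidal functor to abelian groups. The homotopy category underlying any $\V$-enriched $\infty$-category is then enriched in abelian groups.
\end{proof}

\appendix

\section{Shadows vs.\ cyclic traces: the proof}\label{sec:proof}
We prove Theorem \ref{thm:main} by first discarding the degeneracies and then attaching one equivariant cell in each dimension.

\begin{lemma}\label{lemma:coinitial}
The inclusions $\Delta'\to\Delta$ and $\Lambda'\to\Lambda$ are coinitial.
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma 6.5.3.7]{HTT}. By \cite[Theorem 4.1.3.1]{HTT}, it is equivalent to the weak contractibility of each $\Delta'\times_\Delta\Delta_{/[n]}$. Choosing a morphism $\Z_n\to\Z_0$ gives
\[\Lambda_{/\Z_n}\simeq(\Lambda_{/\Z_0})_{/\Z_n}\simeq\Delta_{/[n]}.\]
This equivalence respects injectivity on vertices. So $\Lambda'\times_\Lambda\Lambda_{/\Z_n}\simeq\Delta'\times_\Delta\Delta_{/[n]}$ is weakly contractible, which proves the second statement.
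\end{proof}

\begin{prop}\label{prop:tower}
Let $Y\colon\Lambda'\to\cat_\infty$ be a functor, and put $Y^k=Y(\Z_k)$ and $Y_{\leq k}=\lim_{\Lambda'_{\leq k}}Y$. For $k\geq1$,
\[Y_{\leq k}\simeq Y_{\leq k-1}\times_{\Fun(\partial\Delta^k,Y^k)^{hC_{k+1}}}(Y^k)^{hC_{k+1}}.\]
Suppose that all the $Y^k$ are $n$-categories. Then $Y_{\leq k}\to Y_{\leq k-1}$ is an equivalence for $k\geq n+2$. For $k=n+1$ it is fully faithful, and its image consists of the objects whose sphere $\partial\Delta^{n+1}\to Y^{n+1}$ is nullhomotopic. The same statements hold for $\Delta'$, with trivial groups in place of the $C_{k+1}$.
\end{prop}

\begin{proof}
Let $W_k$ be the left Kan extension of the constant one-point space along $\Lambda'_{\leq k}\to\Lambda'$. Then $Y_{\leq k}$ is the limit of $Y$ weighted by $W_k$. The slice $\Lambda'_{/\Z_m}$ is equivalent to the poset of nonempty subsets of $\{0,\dots,m\}$. So $W_k(\Z_m)$ is the nerve of the subposet of subsets with at most $k+1$ elements. This is the barycentric subdivision of the $k$-skeleton of $\Delta^m$.

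The group $C_{k+1}=\mathrm{Aut}(\Z_k)$ acts freely on $\Lambda'(\Z_k,\Z_m)$, and the orbits correspond to the $k$-faces of $\Delta^m$. Attaching these faces gives a square
\[\begin{tikzcd}
\Lambda'(\Z_k,-)\times_{C_{k+1}}\partial\Delta^k\arrow[r]\arrow[d]&W_{k-1}\arrow[d]\\
\Lambda'(\Z_k,-)\times_{C_{k+1}}\Delta^k\arrow[r]&W_k,
\end{tikzcd}\]
in which all simplices are barycentrically subdivided. It is objectwise a pushout along a monomorphism, and hence a homotopy pushout. By freeness, the orbits are homotopy orbits. Weighted limits turn colimits of weights into limits, and the weight $\Lambda'(\Z_k,-)\times K$ gives $\Fun(K,Y^k)$ for any space $K$. This proves the pullback formula.

Now let $Y^k$ be an $n$-category, and consider the functor $\mathrm{const}\colon Y^k\to\Fun(S^{k-1},Y^k)$. On a mapping space $E$ it induces the diagonal $E\to\Map(S^{k-1},E)$. As $E$ is $(n-1)$-truncated, this is an equivalence for $k\geq n+1$. The maximal subgroupoid of $Y^k$ is $n$-truncated, so the functor is also essentially surjective for $k\geq n+2$.

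An equivariant fully faithful functor induces a fully faithful functor on homotopy fixed points. The image of the latter consists of the fixed points whose underlying object lies in the image of the former. The claims about truncation follow by base change. The proof for $\Delta'$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Y^k=\Fun(N_k\B,\D)$.

(1) The category $\Lambda'$ is the union of the $\Lambda'_{\leq k}$. By Lemma \ref{lemma:coinitial},
\[\Sha_\infty(\B,\D)\simeq\lim_{\Lambda'}Y\simeq\lim_\Lambda Y\simeq\Fun\big(\biHC_\infty(\B),\D\big).\]
The second equivalence in the statement follows from \eqref{eq:orbits}.

(2) This is the first part of Proposition \ref{prop:tower}. The map $\mathrm{ob}$ is restriction along the attaching map.

(3) If $\D$ is an $n$-category, then so is each $Y^k$, and Proposition \ref{prop:tower} applies.

For sharpness, take $\B=\Z_{n+1}$, with only identity $2$-morphisms, and let $\D$ be the $\infty$-groupoid $K(\bZ,n)$. Equivalence classes of $k$-shadows are then the elements of $H^n(X_k;\bZ)$, where $X_k$ is the colimit of $N_\bullet\B$ over $(\Lambda'_{\leq k})^{\op}$. The cyclic set $N_\bullet\B$ splits according to the degree of a functor $\Z_m\to\Z_{n+1}$. The summand $X_k^1$ of degree one is the classifying space of $\Lambda'_{\leq k}\times_\Lambda\Lambda_{/\Z_{n+1}}$.

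By Lemma \ref{lemma:coinitial}, $X^1_\infty$ is contractible. For $k=n$, taking the image on vertices gives a functor to the poset of nonempty proper subsets of $\{0,\dots,n+1\}$. This functor has a section, given by the injective morphisms. So $\partial\Delta^{n+1}\simeq S^n$ is a retract of $X_n^1$, and $H^n(X_n^1;\bZ)\neq0$. A nonzero class, extended by zero to $X_n$, is an $n$-shadow that does not extend to a coherent shadow.

(4) Since $\D$ is a category, $Y^k=\Fun(N_k\Ho_2\B,\D)$. The group $C_2$ acts freely and transitively on $\partial\Delta^1$. So by (2), a $1$-shadow is a functor $\sh{-}$ together with a $C_2$-fixed point structure on the functor $(F,G)\mapsto\sh{FG}$. Such a structure is a natural isomorphism $\theta_{F,G}$ satisfying the first equation of \eqref{eq:symmetric}. Morphisms of $1$-shadows are the natural transformations that commute with $\theta$.

The obstruction sphere of a $1$-shadow is the loop
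\[\sh{FGH}\xrightarrow{\theta_{F,GH}}\sh{GHF}\xrightarrow{\theta_{G,HF}}\sh{HFG}\xrightarrow{\theta_{H,FG}}\sh{FGH}.\]
By (3), coherent shadows form the full subcategory on which this loop is the identity. By Lemma \ref{lemma:axioms}, that subcategory is $\Sha(\Ho_2\B,\D)$.

For traces, Lemma \ref{lemma:coinitial} gives $\Fun(\biHH(\B),\D)\simeq\lim_{\Delta'}Y$, and we apply Proposition \ref{prop:tower} for $\Delta'$. The first stage consists of a functor $\sh{-}$ and an arbitrary natural isomorphism $\theta$. If the marked edge of a string is listed first, then the three faces of $(F,G,H)$ are $(FG,H)$, $(F,GH)$ and $(HF,G)$. The condition at the second stage is therefore \eqref{eq:hexagon}, and the later stages add nothing. Hence $\Fun(\biHH(\B),\D)\simeq\PSha(\Ho_2\B,\D)$.

In both towers, $\theta$ is obtained by comparing the value on a string $(F,G)$ with the values on its two faces. So restriction along $\Delta'\to\Lambda'$ is the inclusion of shadows into preshadows.
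\end{proof}

\end{document}
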